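\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\aplim}{\operatorname*{aplim}}
\newcommand{\aplimsup}{\operatorname*{aplimsup}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[$C^k$ Lusin Approximation for H\"ormander Vector Fields]{A $C^k$ Lusin Approximation Theorem for H\"ormander Vector Fields Under Directional Hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the measurable functions which admit a Lusin approximation by functions of class $C^k$ along an arbitrary system of smooth H\"ormander vector fields. It is necessary and sufficient that the $k$th difference along the flow of each single field be approximately $O(t^k)$ at almost every point. It is also necessary and sufficient that an approximate $(k-1)$-Taylor polynomial exist almost everywhere. In Carnot groups this answers a question of Capolli, Pinamonti and Speight. We deduce an Alexandrov theorem valid in every step, and we show that H\"ormander's condition cannot be dropped.
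\end{abstract}

\maketitle

\section{Introduction}

A function with some weak form of differentiability can often be made smooth by changing it on a set of small measure. Such a modification is called a Lusin approximation. By work of Stepanov, Federer and Whitney, a measurable function on $\R^n$ has a Lusin approximation by $C^1$ functions exactly when it has approximate partial derivatives almost everywhere \cite{Whi51}. Liu and Tai \cite{LT94} proved that Lusin approximation by $C^k$ functions is equivalent to $k$-approximate differentiability almost everywhere, and also to the existence almost everywhere of an approximate $(k-1)$-Taylor polynomial. Further higher order results in $\R^n$ are in \cite{LL13}. On the line, Marcinkiewicz and Zygmund \cite{MZ36} showed that pointwise bounds on $k$th differences already force differentiability of order $k$ almost everywhere.

In Carnot groups and Carnot--Carath\'eodory (CC) spaces, derivatives are taken along a bracket generating family of vector fields. For maps into a Carnot group, Lusin approximation can fail even for Lipschitz curves \cite{Spe16,SZ26}. For real-valued functions on a Carnot group $\G$, Capolli, Pinamonti and Speight \cite{CPS23} proved two theorems, using the Whitney extension theorems of \cite{VP06}. First, $k$-approximate differentiability almost everywhere is equivalent to Lusin approximation by $C^k_\G$ functions. Second, on sets of finite measure, the existence of approximate $(k-1)$-Taylor polynomials almost everywhere is equivalent to Lusin approximation by $\mathrm{Lip}(k,\G)$ functions. They left open whether these two classes coincide.

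Beyond groups, the results we know of are of first order and assume equiregularity. Basalaev and Vodopyanov \cite{BV13} proved that approximate derivatives along the horizontal fields give approximate differentiability almost everywhere. Di Marco \cite{DM26} recently proved a $C^1$ Whitney extension theorem.

We treat all orders and all smooth H\"ormander systems, under a hypothesis which involves only one vector field at a time. Let $X_1,\dots,X_m$ be smooth vector fields satisfying H\"ormander's condition on a connected open set $\Omega\subset\R^n$. We assume neither linear independence nor equiregularity. Denote the flow of $X_i$ by $e^{tX_i}$ and put
\[
\Delta^k_{i,t}f(x)=\sum_{j=0}^k(-1)^{k-j}\binom kj f(e^{jtX_i}x).
\]
Functions defined on a subset of $\Omega$ are extended by zero. The remaining definitions are in Section \ref{background}.

\begin{theorem}\label{main}
Let $D\subset\Omega$ and $f\colon D\to\R$ be measurable, and let $k$ be a positive integer. The following are equivalent:
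\begin{enumerate}
\item $f$ admits a Lusin approximation by functions in $C^k_X(\Omega)$.
\item $f$ is $k$-approximately differentiable at almost every point of $D$.
\item $f$ has an approximate $(k-1)$-Taylor polynomial at almost every point of $D$.
\item For each $i$ and almost every $x\in D$, the function $t\mapsto f(e^{tX_i}x)$ has an approximate $(k-1)$-Taylor polynomial at $t=0$.
\item For each $i$ and almost every $x\in D$,
\[
\aplimsup_{t\to0^+}\frac{|\Delta^k_{i,t}f(x)|}{t^k}<\infty .
\]
\end{enumerate}
\end{theorem}

The statement is local, so it carries over to sub-Riemannian manifolds. In a Carnot group, with $X_1,\dots,X_m$ a basis of the first layer, (1)$\Leftrightarrow$(2) is the main theorem of \cite{CPS23}. Functions in $\mathrm{Lip}(k,\G)$ satisfy (3) by definition, so we obtain an answer to the question asked there.

\begin{corollary}\label{carnot}
For every Carnot group $\G$ and every $k\ge1$, each function in $\mathrm{Lip}(k,\G)$ admits a Lusin approximation by functions in $C^k_\G(\G)$.
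\end{corollary}

This corollary alone can also be reached by combining \cite{CPS23} with the higher order differentiability theorem of Ambrosio and Magnani \cite{AM03}. The main content of Theorem \ref{main} is the implication (5)$\Rightarrow$(1). Its hypothesis mentions no mixed derivatives, commutators or lower order derivatives, while its conclusion provides all of them.

Our second theorem is an application to convex functions.

\begin{theorem}\label{alex}
Let $f\colon\Omega\to\R$ be measurable, and suppose that $t\mapsto f(e^{tX_i}x)$ is convex for every $i$ and every $x$. Then $f$ admits a Lusin approximation by functions in $C^2_X(\Omega)$. Moreover, for almost every $x$ there is a polynomial $P$ with
\[
f(y)-P(y)=o(d(x,y)^2)\qquad\text{as }y\to x.
\]
\end{theorem}

In particular, measurable horizontally convex functions on any Carnot group are twice differentiable almost everywhere. This was known in step two \cite{GM04,DGNT04,Mag06}, and we know of no earlier proof in higher step. For rank-one convex and separately convex functions in Euclidean space, see Hirsch \cite{Hir25}.

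Conditions (1), (4) and (5) make sense for arbitrary smooth vector fields, so one may ask whether H\"ormander's condition is needed. It cannot be omitted.

\begin{proposition}\label{example}
There are smooth vector fields $X_1,X_2$ on $\R^2$, whose CC distance is finite and induces the Euclidean topology, with the following property. Some measurable function $f$ on a compact set $D$ of positive measure satisfies \textup{(4)} and \textup{(5)} for every $k$, but agrees with each $u\in C^1_X(\R^2)$ only on a null subset of $D$.
\end{proposition}

To prove Theorem \ref{main}, we first approximate $f$ by polynomials at all small scales, using a compactness and iteration scheme in the style of Campanato and Caffarelli \cite{Cam64,Caf89}. Following \cite{LT94,CPS23}, we compare these polynomials by a De Giorgi lemma and glue them by Whitney's method. The result is a function whose pure derivatives $X_i^k$ are bounded. A maximal subelliptic estimate puts its mixed derivatives in $L^2$, and we finish with an argument of Calder\'on--Zygmund type \cite{CZ61,AM03}. The plan of replacing a function by a globally regular one and then applying an $L^2$ theory goes back to \cite{MZ36,SZ64}.

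The paper is organized as follows. Section \ref{background} contains the definitions and the results we quote. Section \ref{whitney} gives the De Giorgi lemma and the gluing construction. Section \ref{differences} obtains polynomial approximations from condition (5). Theorem \ref{main} is proved in Section \ref{lusin}, Theorem \ref{alex} in Section \ref{convex}, and Proposition \ref{example} in Section \ref{necessity}.

\section{Background}\label{background}

Throughout, $k\ge1$ is fixed and $|E|$ is the Lebesgue measure of $E$. We write $\cP$ for the space of ordinary polynomials of degree at most $k$ on $\R^n$, with a fixed norm $\|\cdot\|$.

\subsection{H\"ormander Vector Fields and the CC Distance}

H\"ormander's condition says that the $X_i$ and their iterated brackets span $\R^n$ at each point of $\Omega$. For a word $I=(i_1,\dots,i_l)$, put $X^I=X_{i_1}\cdots X_{i_l}$ and $|I|=l$. The empty word is allowed. The space $C^k_X(\Omega)$ consists of the functions $u$ whose distributional derivatives $X^Iu$, $|I|\le k$, are continuous. Such functions are $C^k$ along every integral curve of each $X_i$.

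The CC distance $d(x,y)$ is the infimum of the times needed to join $x$ to $y$ by a curve in $\Omega$ with $\gamma'=\sum a_iX_i(\gamma)$ and $\sum a_i^2\le1$. Its open balls are denoted by $B(x,r)$. It induces the Euclidean topology, and locally $|x-y|\le Cd(x,y)$.

Lebesgue measure is locally doubling for $d$ \cite{NSW85}, so the Lebesgue differentiation theorem holds for CC balls. Densities and approximate limits in $\Omega$ always refer to these balls. We also use Jerison's inequality \cite{Jer86}. For small balls $B=B(x,r)$ with center in a compact set, and smooth $v$ with mean $v_B$ on $B$,
\begin{equation}\label{poincare}
\int_B|v-v_B|^2\le Cr^2\sum_i\int_B|X_iv|^2 .
\end{equation}

\begin{lemma}\label{lines}
Fix $i$.
\begin{enumerate}
\item[(a)] A measurable set $Z\subset\Omega$ is null if and only if $\{t:e^{tX_i}x\in Z\}$ is null for almost every $x$.
\item[(b)] If $E\subset\Omega$ is measurable, then $0$ is a density point of $\{t:e^{tX_i}x\in E\}$ for almost every $x\in E$.
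\item[(c)] If $f$ is measurable, then $t\mapsto f(e^{tX_i}x)$ is approximately continuous at $0$ for almost every $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Fubini's theorem, since each $e^{tX_i}$ is a diffeomorphism between open sets. In (b) we may assume $E$ is Borel, by (a). The set $Z$ of exceptional points is then Borel. The density theorem on the line shows that $\{t:e^{tX_i}x\in Z\}$ is null for every $x$, so $Z$ is null. For (c), apply (b) to the sets $\{p<f<q\}$ with $p,q$ rational.
\end{proof}

\subsection{Privileged Coordinates}\label{privileged}

The following facts hold at every point $x\in\Omega$, regular or not; see \cite{Bel96} or \cite[Chapter 2]{Jea14}. There are a smooth chart $\psi$ near $x$, with $\psi(x)=0$, and positive integer weights $w=(w_1,\dots,w_n)$ with the two properties below. We use the notation
\[
\delta_rz=(r^{w_1}z_1,\dots,r^{w_n}z_n),\qquad U_R=\delta_R\big((-1,1)^n\big),\qquad \Phi_r=\psi^{-1}\circ\delta_r .
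\]
\begin{itemize}
\item There is $C_x\ge1$ such that $\Phi_r(U_{1/C_x})\subset B(x,r)\subset\Phi_r(U_{C_x})$ for small $r$.
\item As $r\to0$, the fields $X_i^r:=r\Phi_r^*X_i$ converge in $C^\infty_{\rm loc}(\R^n)$ to polynomial fields $Y_i$. These satisfy H\"ormander's condition on $\R^n$ and are homogeneous: $Y_i(u\circ\delta_r)=r(Y_iu)\circ\delta_r$. Their flows are complete and are polynomial in the time and the initial point.
\end{itemize}
We also write $X_i^0=Y_i$. On bounded sets the Jacobian of $\Phi_r$ is comparable to $r^{Q(x)}$, where $Q(x)=\sum w_l$. We have $\Phi_r\circ e^{tX_i^r}=e^{rtX_i}\circ\Phi_r$. The flows of $X_i^r$ converge smoothly to those of $Y_i$ on bounded sets of times and points. In particular, their Jacobians are bounded above and below on such sets for small $r$. All constants here may depend on $x$.

The \emph{weighted Taylor polynomial} of a function $h$ defined near $0$ is
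\[
T=\sum_{w\cdot\alpha\le k}\partial^\alpha h(0)\,\frac{z^\alpha}{\alpha!}.
\]
Suppose $h$ is $C^{k+1}$ on a fixed closed box containing $U_{rR}$, and $r\le1$. Then
\begin{equation}\label{taylor}
\|(h-T)\circ\delta_r\|_{C^k(U_R)}\le C_R\,r^{k+1}\|h\|_{C^{k+1}}.
\end{equation}
Indeed, $h-T$ is a sum of monomials with $w\cdot\alpha\ge k+1$ and the ordinary Taylor remainder $e$. The latter satisfies $|\partial^\alpha e(z)|\le C\|h\|_{C^{k+1}}|z|^{k+1-|\alpha|}$, and all weights are at least $1$.

\subsection{Maximal Subellipticity}

The following known theorem is the deepest result we use.

\begin{theorem}\label{subelliptic}
Let $Z_1,\dots,Z_m$ be smooth real vector fields satisfying H\"ormander's condition on an open set $V\subset\R^n$.
\begin{enumerate}
\item[(a)] For each compact $K\subset V$ there is $C$ such that all smooth $u$ supported in $K$ satisfy
\[
\sum_{|I|\le k}\|Z^Iu\|_{L^2}\le C\Big(\sum_{i}\|Z_i^ku\|_{L^2}+\|u\|_{L^2}\Big).
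\]
\item[(b)] If $u$ is a distribution on $V$ and every $Z_i^ku$ is smooth, then $u$ is smooth.
\end{enumerate}
\end{theorem}

This is the regularity theory of \cite[Chapter 8]{Str23} for the maximally subelliptic system $u\mapsto(Z_1^ku,\dots,Z_m^ku)$. It goes back to the criterion of Rothschild and Helffer--Nourrigat \cite{Rot79,HN85}. That criterion applies to $\sum_i(Z_i^k)^*Z_i^k$, because the principal part $(-1)^k\sum_iZ_i^{2k}$ satisfies Rockland's condition on the free nilpotent group.

\subsection{Approximate Derivatives and Lusin Approximation}

\begin{definition}
A measurable function $f$ is \emph{$k$-approximately differentiable} at $x$ if there is $P\in\cP$ with
\[
\aplim_{y\to x}\frac{|f(y)-P(y)|}{d(x,y)^k}=0.
\]
It \emph{has an approximate $(k-1)$-Taylor polynomial} at $x$ if, for some $P\in\cP$, the approximate upper limit of this quotient is finite. For functions of one variable we use the Euclidean distance.

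A function $f\colon D\to\R$ \emph{admits a Lusin approximation by functions in $C^k_X(\Omega)$} if for each $\varepsilon>0$ there is $u\in C^k_X(\Omega)$ with $|\{x\in D:u(x)\ne f(x)\}|<\varepsilon$.
\end{definition}

Since $|x-y|\le Cd(x,y)$, allowing any smooth function $P$ gives the same notions, and in the second notion $P$ may be taken of degree at most $k-1$. In a Carnot group, $P$ may be replaced by its stratified Taylor polynomial of homogeneous degree $k$, respectively $k-1$. Thus our definitions agree with those of \cite{CPS23}, and $C^k_X(\G)=C^k_\G(\G)$.

By the density theorem and Lemma \ref{lines}, the conditions of Theorem \ref{main} do not depend on how $f$ is extended outside $D$. They are also unaffected by changing $f$ on a null set.

\begin{lemma}\label{patch}
A measurable $f\colon D\to\R$ admits a Lusin approximation by functions in $C^k_X(\Omega)$ if and only if $D$ is covered, up to a null set, by countably many sets $\{f=u_l\}$ with $u_l\in C^k_X(\Omega)$.
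\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, partition $\Omega$ into a locally finite sequence of relatively compact Borel sets $S_p$. In $D\cap S_p$ choose finitely many disjoint compact sets, each inside some $\{f=u_l\}$, which omit measure less than $2^{-p}\varepsilon$. Together these compact sets form a disjoint, locally finite family. Hence there are smooth cutoffs, equal to $1$ on them, with disjoint and locally finite supports. Multiply each cutoff by the corresponding $u_l$ and sum.
\end{proof}

\section{A De Giorgi Lemma and a Whitney Type Construction}\label{whitney}

\subsection{Estimates at a Point}

\begin{lemma}\label{point}
For every $x\in\Omega$ there is an integer $N\ge2$ such that the following hold, with $Q=Q(x)$, whenever $0<r\le1/N$ and $|I|\le k$.
\begin{enumerate}
\item[(a)] $N^{-1}r^Q\le|B(x,r)|\le Nr^Q$.
\item[(b)] There is $\varphi\in C_c^\infty(B(x,Nr))$, independent of $I$, with $0\le\varphi\le1$, $\varphi=1$ on $B(x,2r)$, and $|X^I\varphi|\le Nr^{-|I|}$.
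\item[(c)] If $g\in\cP$ and $S\subset B(x,r)$ is measurable with $|S|\ge\frac12|B(x,r)|$, then
\[
\sup_{B(x,r)}|X^Ig|\le Nr^{-|I|}\Big(\sup_S|g|+r^{k+1}\|g\|\Big).
\]
\item[(d)] If $g\in\cP$ and $y\in B(x,r)$, then $|X_i^kg(y)-X_i^kg(x)|\le Nr\|g\|$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Section \ref{privileged}, and (d) from $|x-y|\le Cr$. For (b), take $\varphi=\varphi_0\circ\Phi_r^{-1}$, where $\varphi_0$ is a fixed cutoff equal to $1$ on $U_{2C_x}$. The derivative bounds hold because the $X_i^r$ are locally bounded in $C^k$.

For (c), use \eqref{taylor} to write $g\circ\Phi_r=T+e$, where $T$ is a polynomial of degree at most $k$ and $\|e\|_{C^k(U_{C_x})}\le Cr^{k+1}\|g\|$. The set $\Phi_r^{-1}(S)\subset U_{C_x}$ has measure bounded below. The Euclidean De Giorgi lemma \cite{Cam64} therefore bounds the coefficients of $T$ by $C\sup_{\Phi_r^{-1}(S)}|T|$. This bounds $g\circ\Phi_r$ in $C^k(U_{C_x})$. Finally, $r^{|I|}(X^Ig)\circ\Phi_r=(X^r)^I(g\circ\Phi_r)$.
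\end{proof}

Let $\Omega_{N,Q}$ be the set of points with $Q(x)=Q$ at which Lemma \ref{point} holds with constant $N$. These countably many sets cover $\Omega$. We will not need them to be measurable.

\subsection{Gluing Polynomials}

Given $N$ and $Q$, put
\[
\sigma=\frac1{2N},\qquad r_j=\sigma^j,\qquad\eta_{N,Q}=\frac{\sigma^{2Q}}{4N}.
\]

\begin{proposition}\label{glue}
Let $E\subset\Omega_{N,Q}$ be relatively compact in $\Omega$, let $u\colon\Omega\to\R$ be measurable, and let $\omega$ be a positive nondecreasing function on an interval $(0,\bar r]$. Suppose that for all $x\in E$ and $r\le\bar r$ we are given $g_{x,r}\in\cP$ with
\begin{equation}\label{gluehyp}
r\|g_{x,r}\|\le\omega(r),\qquad
\big|\{y\in B(x,r):|u(y)-g_{x,r}(y)|>\omega(r)r^k\}\big|\le\eta_{N,Q}\,r^Q .
\end{equation}
Write $g_x^j=g_{x,r_{j-2}}$ and $O_j=\{y:d(y,E)<r_j\}$. Then there are $j_0$, $C$ and smooth functions $F_j$, $j\ge j_0$, supported in a common compact subset of $\Omega$, such that:
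\begin{enumerate}
\item[(a)] $F_{j+1}-F_j$ has compact support in $O_j$.
\item[(b)] For $x\in E$, $y\in B(x,r_j)$ and $|I|\le k$,
\[
|X^I(F_j-g_x^j)(y)|+|X^I(F_{j+1}-g_x^j)(y)|\le C\omega(r_{j-2})\,r_j^{k-|I|}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Take $j_0$ so large that $r_{j_0-2}\le\min(\bar r,1/N)$ and $O_{j_0-1}$ is relatively compact in $\Omega$. For $j\ge j_0$, let $a_1,\dots,a_p$ be a maximal $r_j$-separated subset of $E$. Let $\varphi_1,\dots,\varphi_p$ be the cutoffs of Lemma \ref{point}(b) at these points, with $r=r_j$. By Lemma \ref{point}(a), the balls $B(a_l,Nr_j)$ have overlap bounded in terms of $N$ and $Q$. Define
\[
\zeta^j_{a_l}=\varphi_l\prod_{l'<l}(1-\varphi_{l'}),\qquad
\chi_j=\sum_a\zeta_a^j=1-\prod_l(1-\varphi_l).
\]
Then $|X^I\zeta^j_a|+|X^I\chi_j|\le Cr_j^{-|I|}$ for $|I|\le k$. Also $\chi_j=1$ on $O_j$, and $\chi_j$ has compact support in $O_{j-1}$. Set
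\[
F_{j_0}=\sum_a\zeta_a^{j_0}g_a^{j_0},\qquad
F_{j+1}=(1-\chi_{j+1})F_j+\sum_a\zeta_a^{j+1}g_a^{j+1}.
\]
Property (a) is immediate.

On $O_j$ we have $F_j=\sum_a\zeta_a^jg_a^j$. Hence on $O_j$ both $F_j$ and $F_{j+1}$ are combinations of the polynomials $g_a^l$ with $l\in\{j,j+1\}$. The coefficients sum to $1$, their supports have bounded overlap, and their $X^I$ derivatives are at most $Cr_j^{-|I|}$. By the Leibniz rule, (b) follows once we show
\begin{equation}\label{compare}
|X^I(g_a^l-g_x^j)(y)|\le C\omega(r_{j-2})\,r_j^{k-|I|}
\end{equation}
whenever $y\in B(x,r_j)\cap B(a,Nr_j)$ and $l\in\{j,j+1\}$.

In this situation $B(x,r_j)\subset B(a,(N+2)r_j)\subset B(a,r_{l-2})$. The two exceptional sets in \eqref{gluehyp} have total measure at most
\[
2\eta_{N,Q}\,r_{j-2}^Q=\frac{r_j^Q}{2N}\le\frac12|B(x,r_j)|.
\]
On the rest of $B(x,r_j)$ we have $|g_a^l-g_x^j|\le2\omega(r_{j-2})r_{j-2}^k$. Moreover $r_j\|g_a^l-g_x^j\|\le2\omega(r_{j-2})$. Lemma \ref{point}(c) now gives \eqref{compare}.
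\end{proof}

We record a consequence of (a). Let $J\ge j_0$. If $y\notin O_{j_0}$, then $F_J=F_{j_0}$ near $y$. Otherwise,
\begin{equation}\label{level}
F_J\text{ equals }F_j\text{ or }F_{j+1}\text{ near }y,\quad\text{where }j=\max\{l\le J:y\in O_l\}.
\end{equation}

\section{Directional Differences Give Polynomial Approximations}\label{differences}

The next definition links conditions (3) and (5) to Proposition \ref{glue}. The polynomial may vary with the scale, and only its pure derivatives are required to stay bounded.

\begin{definition}\label{controlled}
A measurable function $f$ is \emph{controlled at $x$} if for every $\eta>0$ there is $A$ with the following property. For each $0<r\le1/A$ there is $g\in\cP$ such that $r\|g\|\le A$, $\max_i|X_i^kg(x)|\le A$, and
\[
\big|\{y\in B(x,r):|f(y)-g(y)|>Ar^k\}\big|\le\eta\,r^{Q(x)}.
\]
\end{definition}

\begin{proposition}\label{diffcontrol}
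If $f$ satisfies condition \textup{(5)} of Theorem \ref{main}, then $f$ is controlled at almost every point of $D$.
\end{proposition}

In the next two subsections we fix an arbitrary point $x$ and use the notation of Section \ref{privileged}.

\subsection{Compositions of Flows}

Let $L=mn$, and let $(i_1,\dots,i_L)$ be the word $(1,\dots,m)$ repeated $n$ times. For $t\in\R^L$ and $r\ge0$ put
\[
\Gamma^r_t(z)=e^{t_LX^r_{i_L}}\circ\dots\circ e^{t_1X^r_{i_1}}(z).
\]
This is defined on any given bounded set of $(t,z)$ once $r$ is small. For a bounded open box $H\subset\R^L$, let $\mu^r_{z,H}$ be the image of normalized Lebesgue measure on $H$ under $t\mapsto\Gamma_t^r(z)$.

\begin{lemma}\label{walk}
Fix $H$.
\begin{enumerate}
\item[(a)] Each $\mu^0_{z,H}$ is absolutely continuous. If $r_\nu\to0$ and $z_\nu\to z$, then $\mu^{r_\nu}_{z_\nu,H}\to\mu^0_{z,H}$ in total variation.
\item[(b)] Given $R,\varepsilon>0$, there is $\eta>0$ such that $\mu^r_{z,H}(S)<\varepsilon$ whenever $r\le\eta$, $z\in U_R$, and $S$ is a Borel set with $|S|\le\eta$.
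\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $t\mapsto\Gamma^0_t(z)$ has rank $n$ somewhere, by Krener's argument \cite{Kre74}. Suppose a composition of $p<n$ flows of the $Y_i$, starting at $z$, has rank $p$ somewhere. Locally it parametrizes a $p$-dimensional submanifold. By H\"ormander's condition, some $Y_i$ is not tangent to this submanifold at some point. Appending the flow of $Y_i$ gives rank $p+1$. Starting from $p=0$, we obtain a word of length $n$ which gives rank $n$. It is a subword of $(i_1,\dots,i_L)$, and we set the other times equal to zero. Since $t\mapsto\Gamma^0_t(z)$ is polynomial, it has rank $n$ at almost every $t$.

Near such a point $t$, adjoin $L-n$ of the coordinates of $t$ to obtain a diffeomorphism between open subsets of $\R^L$. Do the same for $t\mapsto\Gamma^{r_\nu}_t(z_\nu)$. The resulting maps converge in $C^1$. Let $\kappa$ be continuous and supported in a small neighborhood of $t$. By the change of variables formula, the images of $\kappa\,dt$ have densities which converge uniformly and have uniformly bounded supports. Their projections to $\R^n$ therefore converge in $L^1$. Finite sums of such functions $\kappa$ approximate the indicator of $H$ in $L^1$, which proves (a).

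If (b) failed, there would be $r_\nu\to0$, $z_\nu\to z$ and $|S_\nu|\to0$ with $\mu^{r_\nu}_{z_\nu,H}(S_\nu)\ge\varepsilon$. This contradicts (a).
\end{proof}

\subsection{A Compactness Lemma}

Let $D^r_{i,t}$ denote the $k$th difference with step $t$ along the flow of $X_i^r$. Thus $D^r_{i,t}(f\circ\Phi_r)=(\Delta^k_{i,rt}f)\circ\Phi_r$. No integrability is assumed in the next lemma.

\begin{lemma}\label{compact}
There are $\eta_0,C_0>0$ with the following property. Let $r_\nu\to0$, let $b\in[-1,1]^m$, and let $v_\nu$ be Borel functions on boxes $U_{R_\nu}$ with $R_\nu\to\infty$. Assume that
\begin{enumerate}
\item[(i)] $|\{z\in U_1:|v_\nu(z)|>1\}|\le\eta_0$ for all $\nu$;
\item[(ii)] for each $i$, $D^{r_\nu}_{i,t}v_\nu(z)\to b_it^k$ in measure on bounded subsets of $\R^n\times(0,\infty)$.
\end{enumerate}
Then a subsequence of $(v_\nu)$ converges in measure on $U_{1/2}$ to a function $h$ with $|h|\le C_0$. In the sense of distributions, $Y_i^kh=b_i$ on $U_{1/2}$ for every $i$.
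\end{lemma}

\begin{proof}
With $c_j=(-1)^{j+1}\binom kj$, we have the identity
\[
v(z)=\sum_{j=1}^kc_j\,v(e^{jtX_i^r}z)+(-1)^kD^r_{i,t}v(z).
\]
Apply it $L$ times, using $(i_l,t_l)$ at the $l$th stage. For $\bj\in\{1,\dots,k\}^L$, write $c_\bj=\prod_lc_{j_l}$ and $\bj t=(j_1t_1,\dots,j_Lt_L)$. We obtain
\begin{equation}\label{expand}
v_\nu(z)=\sum_\bj c_\bj\,v_\nu\big(\Gamma^{r_\nu}_{\bj t}(z)\big)+e_\nu(z,t),\qquad\sum_\bj|c_\bj|\le2^{kL}.
\end{equation}
The error $e_\nu$ is a linear combination of terms $D^{r_\nu}_{i_l,t_l}v_\nu(z')$, whose coefficients have absolute sum at most $L2^{kL}$. Each $z'$ is the image of $z$ under a composition of flows which depends only on $t_1,\dots,t_{l-1}$. These compositions have Jacobians bounded below. So (ii) gives, for each fixed $\rho\le1$ and with $C_1=2L2^{kL}$,
\begin{equation}\label{error}
\big|\{(z,t)\in U_1\times(0,\rho)^L:|e_\nu(z,t)|>C_1\rho^k\}\big|\to0 .
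\end{equation}
Let $H_\bj(\rho)=\prod_l(0,j_l\rho)$. If $t$ is uniformly distributed in $(0,\rho)^L$, then $\bj t$ is uniformly distributed in $H_\bj(\rho)$.

\emph{Step 1: boundedness.} Fix $\rho_0\le1$ such that $\Gamma^r_t(U_{3/4})\subset U_1$ for all $t\in[0,k\rho_0]^L$ and all small $r$. Choose $\eta_0$ by Lemma \ref{walk}(b), applied to the boxes $H_\bj(\rho_0)$ with $R=1$ and $\varepsilon=1/(3k^L)$.

Let $\nu$ be large and $z\in U_{3/4}$. By (i), for at least two thirds of the points $t\in(0,\rho_0)^L$ we have $|v_\nu(\Gamma^{r_\nu}_{\bj t}(z))|\le1$ for every $\bj$. By \eqref{error}, for $z$ outside a set of measure $o(1)$, we also have $|e_\nu(z,t)|\le C_1$ for at least two thirds of these points $t$. Using a point $t$ with both properties in \eqref{expand} gives
\[
|v_\nu(z)|\le C_0:=2^{kL}+C_1.
\]
Let $\tilde v_\nu$ equal $v_\nu$ on $U_{3/4}\cap\{|v_\nu|\le C_0\}$, and zero elsewhere. Then $\tilde v_\nu=v_\nu$ on $U_{3/4}$ outside a set of measure $o(1)$. After passing to a subsequence, $\tilde v_\nu\to h$ weakly-$*$ in $L^\infty$, with $|h|\le C_0$.

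\emph{Step 2: strong convergence.} Let $\rho$ be so small that $\Gamma^r_t(U_{1/2})\subset U_{3/4}$ for $t\in[0,k\rho]^L$ and small $r$. Consider the function
\[
\tilde v_\nu(z)-\sum_\bj c_\bj\,\tilde v_\nu\big(\Gamma^{r_\nu}_{\bj t}(z)\big)\qquad\text{on }U_{1/2}\times(0,\rho)^L.
\]
It is bounded uniformly in $\nu$. By \eqref{expand}, \eqref{error} and the Jacobian bounds, its absolute value is at most $C_1\rho^k$ outside a set of measure $o(1)$. Averaging in $t$ gives
\[
\|\tilde v_\nu-m_\nu\|_{L^1(U_{1/2})}\le C_1|U_{1/2}|\rho^k+o(1),\qquad
m_\nu(z):=\sum_\bj c_\bj\int\tilde v_\nu\,d\mu^{r_\nu}_{z,H_\bj(\rho)}.
\]
By Lemma \ref{walk}(a) and weak-$*$ convergence, $m_\nu(z)$ converges for every $z$. The $m_\nu$ are uniformly bounded, so they converge in $L^1(U_{1/2})$. Since $\rho$ is arbitrarily small, $(\tilde v_\nu)$ is Cauchy in $L^1(U_{1/2})$. Its limit must be $h$.

\emph{Step 3: the equation.} Let $V$ be open and relatively compact in $U_{1/2}$. By Step 2 and the $C^1$ convergence of the flows, $D^{r_\nu}_{i,t}\tilde v_\nu\to D^0_{i,t}h$ in $L^1(V\times(0,\tau))$ for small $\tau$. By (ii), $D^0_{i,t}h=b_it^k$ almost everywhere on this set. Since $t^{-k}D^0_{i,t}h\to Y_i^kh$ in distributions as $t\to0$, we conclude that $Y_i^kh=b_i$.
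\end{proof}

The limits $h$ are close to polynomials in a uniform way.

\begin{lemma}\label{limit}
There is $\theta\in(0,1/4)$ with the following property. If $b\in[-1,1]^m$, $|h|\le C_0$ and $Y_i^kh=b_i$ on $U_{1/2}$ for all $i$, then $h$ is smooth. Its weighted Taylor polynomial $T$ satisfies
\[
|h-T|\le\tfrac12\theta^k\ \text{ on }U_\theta,\qquad Y_i^kT(0)=b_i\ \text{ for all }i.
\]
\end{lemma}

\begin{proof}
Smoothness follows from Theorem \ref{subelliptic}(b). The pairs $(h,b)\in L^\infty(U_{1/2})\times\R^m$ with $Y_i^kh=b_i$ for all $i$ form a Banach space. By the closed graph theorem, the norm of $h$ in $C^{k+1}(\overline U_{1/4})$ is bounded by a constant independent of the given $h$ and $b$. Then \eqref{taylor} gives
\[
\|(h-T)\circ\delta_r\|_{C^k(U_1)}\le C_2r^{k+1}\qquad\text{for }r\le1/4.
\]
Choose $\theta<1/4$ with $C_2\theta\le1/2$. By homogeneity, the same estimate gives $r^kY_i^k(h-T)(0)=O(r^{k+1})$. Hence $Y_i^kT(0)=Y_i^kh(0)=b_i$.
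\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Proposition \ref{diffcontrol}]
We may assume $f$ is Borel. By (5) and Egorov's theorem, $D$ is covered up to a null set by countably many relatively compact measurable sets $K$ of the following kind. There is $M$ such that, for every $i$,
\[
\sup_{y\in K}\frac1\rho\big|\{0<t<\rho:|\Delta^k_{i,t}f(y)|>Mt^k\}\big|\to0\qquad\text{as }\rho\to0 .
\]
It suffices to show that $f$ is controlled at each density point $x\in K$ of such a set. Use privileged coordinates at $x$. For every $R$ we have $|U_R\setminus\Phi_r^{-1}(K)|\to0$, and therefore
\begin{equation}\label{rescaled}
\big|\{(z,t)\in U_R\times(0,R):|D^r_{i,t}(f\circ\Phi_r)(z)|>Mr^kt^k\}\big|\to0\qquad\text{as }r\to0 .
\end{equation}

Let $\eta_0$ and $\theta$ be given by Lemmas \ref{compact} and \ref{limit}, and fix $0<\eta\le\eta_0$. Call a pair $(g,r)$, with $g\in\cP$, \emph{$A$-admissible} if
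\begin{gather*}
\|g\|\le Ar^{-1/2},\qquad\max_i|X_i^kg(x)|\le A,\\
\big|\{z\in U_1:|(f-g)(\Phi_rz)|>Ar^k\}\big|\le\eta .
\end{gather*}

\begin{claim}\label{step}
There are $A_0,\rho_*>0$ such that the following holds for $A\ge A_0$ and $r\le\rho_*$. If $(g,r)$ is $A$-admissible, then $(g',\theta r)$ is $A$-admissible for some $g'\in\cP$.
\end{claim}

\begin{proof}[Proof of Claim \ref{step}]
Otherwise there are counterexamples $(g_\nu,r_\nu)$ with $A_\nu\to\infty$ and $r_\nu\to0$. We may assume that $-X_i^kg_\nu(x)/A_\nu\to b_i\in[-1,1]$. Put
\[
v_\nu=\frac{(f-g_\nu)\circ\Phi_{r_\nu}}{A_\nu r_\nu^k}.
\]
Hypothesis (i) of Lemma \ref{compact} holds by admissibility. We check (ii). By the mean value theorem for differences,
\[
D^{r_\nu}_{i,t}(g_\nu\circ\Phi_{r_\nu})(z)=r_\nu^kt^kX_i^kg_\nu(y)
\]
for some point $y$. For bounded $(z,t)$ this point satisfies $|y-x|=O(r_\nu)$. Hence
\[
X_i^kg_\nu(y)=X_i^kg_\nu(x)+O(r_\nu\|g_\nu\|)=X_i^kg_\nu(x)+O(A_\nu r_\nu^{1/2}).
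\]
The contribution of $f$ to $D^{r_\nu}_{i,t}v_\nu$ tends to zero in measure, by \eqref{rescaled} and $A_\nu\to\infty$. This proves (ii). Along a subsequence, then, $v_\nu\to h$ in measure on $U_{1/2}$. Let $T$ be the polynomial of Lemma \ref{limit}.

The functions $y\mapsto r_\nu^kT(\delta_{1/r_\nu}\psi(y))$ are bounded in $C^{k+1}$ near $x$, because $T$ only contains monomials with $w\cdot\alpha\le k$. Let $G_\nu\in\cP$ be their ordinary Taylor polynomials of degree $k$ at $x$. Then $\|G_\nu\|$ is bounded. Applying \eqref{taylor} to the remainders gives
\[
r_\nu^{-k}G_\nu\circ\Phi_{r_\nu}\to T\qquad\text{in }C^k(U_1).
\]
In particular $X_i^kG_\nu(x)\to Y_i^kT(0)=b_i$.

Set $g'_\nu=g_\nu+A_\nu G_\nu$. For large $\nu$,
\[
\|g'_\nu\|\le A_\nu(r_\nu^{-1/2}+C)\le A_\nu(\theta r_\nu)^{-1/2}.
\]
Next, $X_i^kg'_\nu(x)/A_\nu\to-b_i+b_i=0$. Finally, $(f-g'_\nu)\circ\Phi_{r_\nu}/(A_\nu r_\nu^k)$ converges in measure on $U_\theta$ to $h-T$, and $|h-T|\le\theta^k/2$ there. Since $\Phi_{\theta r}=\Phi_r\circ\delta_\theta$, it follows that
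\[
\big|\{z\in U_1:|(f-g'_\nu)(\Phi_{\theta r_\nu}z)|>A_\nu(\theta r_\nu)^k\}\big|\to0 .
\]
Thus $(g'_\nu,\theta r_\nu)$ is $A_\nu$-admissible for large $\nu$, a contradiction.
\end{proof}

We may assume $\rho_*\le1$. Since $f$ is finite, $(0,\rho_*)$ is $A$-admissible for some $A\ge A_0$. The claim then gives $A$-admissible pairs $(g_j,\rho_j)$ with $\rho_j=\theta^j\rho_*$, for all $j\ge0$.

For small $r$, choose $j$ with $\rho_{j+1}<C_xr\le\rho_j$. Then $B(x,r)\subset\Phi_{\rho_j}(U_1)$ and $r\|g_j\|\le A$. Moreover $|f-g_j|\le A(C_x/\theta)^kr^k$ on $B(x,r)$ outside a set of measure at most $C\eta r^{Q(x)}$. Here $C$ is independent of $\eta$, because $\theta$ is. As $\eta\le\eta_0$ was arbitrary, $f$ is controlled at $x$.
\end{proof}

\section{Lusin Approximation by $C^k$ Functions}\label{lusin}

We now prove Theorem \ref{main}. Consider the Hilbert space of functions $u$ with $X^Iu\in L^2(\Omega)$ for all $|I|\le k$, normed by $(\sum_{|I|\le k}\|X^Iu\|_{L^2}^2)^{1/2}$. Let $W$ be the closure of $C_c^\infty(\Omega)$ in this space. We show that controlled functions agree piecewise with functions in $W$, and then that functions in $W$ satisfy (1) and (2).

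\begin{lemma}\label{sobolev}
Suppose $f$ is measurable and controlled at almost every point of $D$. Then $D$ is covered, up to a null set, by countably many sets $\{f=F\}$ with $F\in W$ continuous.
\end{lemma}

\begin{proof}
Up to a null set, $D$ is covered by countably many relatively compact sets $E$ of the following kind. The set $E$ lies in some $\Omega_{N,Q}$, the function $f$ is approximately continuous at each point of $E$, and Definition \ref{controlled} holds on $E$ with $\eta=\eta_{N,Q}$ and a fixed $A$. Fix such a set, and call the polynomials $g_{x,r}$. Apply Proposition \ref{glue} with $u=f$ and $\omega\equiv A$.

Parts (a) and (b) of that proposition give $|F_{j+1}-F_j|\le Cr_j^k$. So $F_j$ converges uniformly to a continuous function $F$.

We claim that $F=f$ on $E$. Let $x\in E$ and $\varepsilon>0$. For small $r$, approximate continuity and $\eta_{N,Q}\le1/(4N)$ show that $|g_{x,r}-f(x)|\le Ar^k+\varepsilon$ on at least half of $B(x,r)$. Lemma \ref{point}(c), applied to $g_{x,r}-f(x)$, gives $g_{x,r}(x)\to f(x)$ as $r\to0$. Since $F_j(x)-g_x^j(x)\to0$, the claim follows.

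By Lemma \ref{point}(d), $|X_i^kg_x^j|\le(N+1)A$ on $B(x,r_j)$ for $x\in E$. Together with \eqref{level} and Proposition \ref{glue}(b), this bounds $\sup_\Omega|X_i^kF_J|$ independently of $J$. The $F_J$ are also uniformly bounded and supported in a common compact set. By Theorem \ref{subelliptic}(a) they are bounded in $W$. A subsequence converges weakly in $W$, so $F\in W$.
\end{proof}

For a function $v$, write $[v]_{x,r}=\big(|B(x,r)|^{-1}\int_{B(x,r)}|v|^2\big)^{1/2}$.

\begin{lemma}\label{ltwo}
Let $F\in W$. There is a measurable map $x\mapsto P_x\in\cP$ such that, for almost every $x$, we have $P_x(x)=F(x)$ and $[F-P_x]_{x,r}=o(r^k)$ as $r\to0$.
\end{lemma}

\begin{proof}
Let $\Lambda_x$ be the linear map $P\mapsto(X^IP(x))_{|I|\le k}$ on $\cP$. If $u$ is smooth, then $(X^Iu(x))_I$ depends only on the ordinary Taylor polynomial of $u$ of degree $k$ at $x$. So it lies in the range of $\Lambda_x$. There are smooth $u_l\to F$ in $W$ with $X^Iu_l\to X^IF$ almost everywhere for all $|I|\le k$. The range of $\Lambda_x$ is closed, so it contains $(X^IF(x))_I$ for almost every $x$. Using a fixed basis of $\cP$, define
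\[
P_x=\lim_{\varepsilon\to0^+}(\Lambda_x^{T}\Lambda_x+\varepsilon)^{-1}\Lambda_x^{T}\big(X^IF(x)\big)_I .
\]
This is measurable in $x$. For almost every $x$ it satisfies $X^IP_x(x)=X^IF(x)$ for all $|I|\le k$.

Fix such a point $x$ which is also an $L^2$ Lebesgue point of every $X^IF$. Then $[X^I(F-P_x)]_{x,r}\to0$ for all $|I|\le k$. We prove by downward induction on $|I|$ that
\[
[X^I(F-P_x)]_{x,r}=o(r^{k-|I|}).
\]
The case $|I|=k$ has just been noted. Let $|I|<k$ and $v=X^I(F-P_x)$. Inequality \eqref{poincare} extends to $v$ by approximation. With the induction hypothesis it gives $[v-v_{B(x,r)}]_{x,r}=o(r^{k-|I|})$. By doubling, $v_{B(x,r)}-v_{B(x,r/2)}=o(r^{k-|I|})$. The means tend to zero as $r\to0$, so summing over dyadic radii gives $v_{B(x,r)}=o(r^{k-|I|})$. This completes the induction.
\end{proof}

\begin{lemma}\label{wlusin}
Let $F\in W$. Then $F$ is $k$-approximately differentiable almost everywhere. Moreover, $\Omega$ is covered, up to a null set, by countably many sets $\{F=u\}$ with $u\in C^k_X(\Omega)$.
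\end{lemma}

\begin{proof}
Let $x$ be as in Lemma \ref{ltwo} and let $\varepsilon,\tau\in(0,1)$. The set of $y\in B(x,r)$ with $|F(y)-P_x(y)|>\varepsilon d(x,y)^k$ is contained in
\[
B(x,\tau r)\cup\{y\in B(x,r):|F(y)-P_x(y)|>\varepsilon\tau^kr^k\}.
\]
By Chebyshev's inequality this has measure at most $(C\tau^{Q(x)}+o(1))r^{Q(x)}$. Letting $r\to0$ and then $\tau\to0$ proves the first statement.

By Egorov's theorem, $\Omega$ is covered up to a null set by countably many measurable sets on which $r^{-k}[F-P_x]_{x,r}\to0$ uniformly, $\|P_x\|$ is bounded, and $P_x(x)=F(x)$. Let $E$ be the intersection of one of them with some $\Omega_{N,Q}$ and with a compact subset of $\Omega$. By Chebyshev's inequality, \eqref{gluehyp} holds for the function $F$ with $g_{x,r}=P_x$ and some nondecreasing $\omega$ satisfying $\omega(r)\to0$ as $r\to0$. Let $F_j$ be given by Proposition \ref{glue}.

Let $J'>J$. If $y\notin O_J$, then $F_{J'}=F_J$ near $y$. If $y\in O_J$, let $j\in[J,J']$ be the largest index with $y\in O_j$, and choose $x\in E$ with $d(x,y)<r_j\le r_J$. Use \eqref{level}, and Proposition \ref{glue}(b) at the levels $j$ and $J$. For $|I|\le k$ we get
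\[
|X^I(F_{J'}-F_J)(y)|\le|X^I(F_{J'}-P_x)(y)|+|X^I(F_J-P_x)(y)|\le C\omega(r_{J-2}).
\]
Hence $F_J$ converges uniformly, together with all $X^IF_J$ for $|I|\le k$, to a function $u\in C^k_X(\Omega)$. For $x\in E$, Proposition \ref{glue}(b) gives $u(x)=P_x(x)=F(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $f$ is controlled at almost every point of $D$. Then Lemmas \ref{sobolev}, \ref{wlusin} and \ref{patch} give (1). Almost every point of a set $\{f=F\}$ is a density point of that set, so Lemmas \ref{sobolev} and \ref{wlusin} also give (2).

Clearly (2) implies (3). If $f$ has an approximate $(k-1)$-Taylor polynomial $P$ at $x$, then $f$ is controlled at $x$: take $g=P$ at every scale. Thus (3) implies (1) and (2). By Proposition \ref{diffcontrol}, (5) also implies (1) and (2). It remains to prove (1)$\Rightarrow$(4)$\Rightarrow$(5).

Assume (1). By Lemmas \ref{patch} and \ref{lines}(b), for almost every $x\in D$ the function $t\mapsto f(e^{tX_i}x)$ agrees with a $C^k$ function on a set of density one at $0$. Taylor's theorem gives (4).

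Assume (4), and let $p$ be the corresponding polynomial of degree at most $k-1$ at $x$. By Lemma \ref{lines}(c), $p(0)=f(x)$ for almost every $x\in D$. There are a constant $M$ and a set of $t>0$ of density one at $0$ on which
\[
|f(e^{jtX_i}x)-p(jt)|\le Mt^k\qquad\text{for }j=1,\dots,k.
\]
The $k$th difference of $p$ vanishes, so $|\Delta^k_{i,t}f(x)|\le2^kMt^k$ on this set. This is (5).
\end{proof}

\section{Second Order Differentiability of Convex Functions}\label{convex}

\begin{proof}[Proof of Theorem \ref{alex}]
Take $k=2$. Let $Z_i$ be the set of points $x$ at which
\[
\limsup_{t\to0^+}t^{-2}|\Delta^2_{i,t}f(x)|=\infty.
\]
By continuity in $t$ we may restrict to rational $t$, so $Z_i$ is measurable. A convex function of one variable has a second order expansion almost everywhere. Hence $Z_i$ is null by Lemma \ref{lines}(a), and condition (5) holds. Theorem \ref{main} gives the Lusin approximation, and also $2$-approximate differentiability almost everywhere.

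Let $x$ be a point of $2$-approximate differentiability, with polynomial $P$. In privileged coordinates at $x$, the functions $v_r=r^{-2}(f-P)\circ\Phi_r$ tend to zero in measure on bounded sets. We must show that they tend to zero uniformly on bounded sets. Since $f$ is convex along the flows and $X_i^2P$ is bounded near $x$, there is $C$ such that
\begin{equation}\label{semiconvex}
v_r(z)\le\tfrac12v_r(e^{tX_i^r}z)+\tfrac12v_r(e^{-tX_i^r}z)+Ct^2
\end{equation}
for $(z,t)$ in any given bounded set and all small $r$.

Fix $R>0$ and $\varepsilon,\rho\in(0,1)$. Apply Lemma \ref{walk}(b) to Borel sets of measure $o(1)$ which contain the part of $\{|v_r|>\varepsilon\}$ lying in a large box. We find that, for small $r$ and every $z\in U_R$, there is $t\in(0,\rho)^L$ with
\[
|v_r(\Gamma^r_{\bj t}(z))|\le\varepsilon\qquad\text{for all }\bj\in\{-1,1\}^L .
\]
Applying \eqref{semiconvex} $L$ times gives $v_r(z)\le\varepsilon+CL\rho^2$. As $\varepsilon$ and $\rho$ are arbitrary, $\limsup_{r\to0}\sup_{U_R}v_r\le0$ for every $R$.

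Now apply \eqref{semiconvex} at the point $e^{sX_i^r}z$, with $0<s<\rho$, and use the upper bound just proved. Uniformly for $z$ in bounded sets,
\[
v_r(z)\ge2v_r(e^{sX_i^r}z)-v_r(e^{2sX_i^r}z)-2Cs^2\ge2v_r(e^{sX_i^r}z)-o(1)-2C\rho^2 .
\]
Iterate this $L$ times, with the point $t$ chosen above. For $z\in U_R$ we obtain
\[
v_r(z)\ge-2^L\big(\varepsilon+o(1)+2C\rho^2\big).
\]
Hence $v_r\to0$ uniformly on $U_R$, which gives $f(y)-P(y)=o(d(x,y)^2)$.
\end{proof}

\section{Failure Without H\"ormander's Condition}\label{necessity}

\begin{proof}[Proof of Proposition \ref{example}]
Let $K\subset[0,1]$ be compact and nowhere dense, with $|K|>0$. Let $a\colon\R\to[0,1]$ be smooth with zero set exactly $K$. On $\R^2$ define $X_1=\partial_x$ and $X_2=a(x)\partial_y$. If $a(x')\ne0$, the path from $(x,y)$ through $(x',y)$ and $(x',y')$ to $(x,y')$ has length
\[
2|x-x'|+\frac{|y-y'|}{a(x')}.
\]
Such points $x'$ are dense, and the fields are bounded. It follows that $d$ is finite and induces the Euclidean topology. Put
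\[
\lambda(s)=\sup_{x\in[0,1]}\ \inf_{x'\in[0,1]\setminus K}\Big(2|x-x'|+\frac{s}{a(x')}\Big).
\]
Taking $x'$ in a fine finite net shows that $\lambda(s)\to0$ as $s\to0$. Integrating along the paths above, each $u\in C^1_X(\R^2)$ satisfies
\begin{equation}\label{modulus}
|u(x,y)-u(x,y')|\le C_u\,\lambda(|y-y'|)\qquad\text{for }x,y,y'\in[0,1].
\end{equation}

Choose increasing positive integers $n_j$ with $\lambda(2^{1-n_j})\le4^{-j}$. Let $\epsilon_l(y)$ be the $l$th binary digit of $y$. Define $D=K\times[0,1]$ and
\[
f(x,y)=\beta(y):=\sum_{j\ge1}3^{-j}\epsilon_{n_j}(y).
\]
The flow of $X_2$ fixes every point of $D$. If $x$ is a density point of $K$, then $t\mapsto f(x+t,y)$ equals $f(x,y)$ on a set of density one at $0$. So (4) and (5) hold for every $k$.

Suppose some $u\in C^1_X(\R^2)$ agrees with $f$ on a subset of $D$ of positive measure. Then for some $x$ the set $S=\{y\in[0,1]:u(x,y)=\beta(y)\}$ has positive measure. Take a density point of $S$ which is not a dyadic rational. For large $j$, the dyadic interval of length $2^{1-n_j}$ containing it has points $y,y'\in S$ in the interiors of its two halves. The binary digits of $y$ and $y'$ first differ at place $n_j$. Hence
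\[
|\beta(y)-\beta(y')|\ge3^{-j}-\sum_{l>j}3^{-l}=\tfrac12\,3^{-j}.
\]
But \eqref{modulus} bounds the left side by $C_u4^{-j}$, which is impossible for large $j$.
\end{proof}

\end{document}
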